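\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\M}{\mathbf M}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\val{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Tropical Severi varieties by row reduction]{Tropical Severi varieties of
univariate polynomials by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickenstein, Herrero and Tabera proved that the tropicalization of the variety
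of degree $n$ polynomials with two double roots is a union of three explicit
types of cones. We give a short proof of their theorem which needs no computer
algebra and no tropical bases. A single row operation on the four linear
equations of the two double roots forces the hidden ties, produces the
polynomials that realize them, and leads to the list of exceptional
configurations.
\end{abstract}

\maketitle

\section{Introduction}

Severi varieties parametrize hypersurfaces with a prescribed number of nodes.
They have been studied tropically since Mikhalkin's count of nodal plane
curves~\cite{Mikh}. For one node the variety is a discriminant, and its
tropicalization is a union of cones of the secondary fan~\cite{DFS}. With more
nodes, the subdivision induced by a tropical polynomial no longer decides
whether it lies in the tropical Severi variety. Katz~\cite{Katz} gave an
example of this for plane curves, a case in which Yang~\cite{Yang} obtained a
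partial description.

Dickenstein, Herrero and Tabera~\cite{DHT} settled the case of two nodes in one
variable. Esterov~\cite{Est} studied the codimension two strata of more general
discriminants through his affine characteristic classes. Later,
Voorhaar~\cite{Voo} computed the Newton polytope of the closely related Morse
discriminant, and Esterov, Vladimirov and Yuran~\cite{EVY} described the
singularities of sparse univariate discriminants by means of the ranks of
Vandermonde type matrices, including the matrix $\M$ used below.

Fix $n\ge4$ and an algebraically closed field $K$ of characteristic zero. Let
$Sev_n^2\subset K^{n+1}$ be the Zariski closure of the set of polynomials of
degree $n$ with two distinct double roots, and let $\T(Sev_n^2)$ be the
tropicalization of its intersection with the torus. Three types of cones occur
in it; they are defined in Section~\ref{sec:cones}. In type $I$, two edges of
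the Newton diagram carry one marked point each. In type $II$, one edge carries
two marked points, and five configurations are excluded. In type $III$ there is
only one marked point, together with a ``hidden tie'' between two other
exponents, which is subject to a congruence condition. We prove the main result
of~\cite{DHT}:

\begin{theorem}\label{teo:main}
For every $n\ge4$, the set $\T(Sev_n^2)\subset\R^{n+1}$ is the union of all the
cones of types $I$, $II$ and $III$.
\end{theorem}

One inclusion is Theorem~\ref{teo:necessary}. The other is the combination of
Theorems~\ref{teo:I}, \ref{teo:II} and~\ref{teo:III}.

As in~\cite{DHT}, we place the double roots at $1$ and $b$, so that the
coefficients lie in the kernel of a matrix $\M(b)$ with four rows. The proof
in~\cite{DHT} describes the tropicalization of this kernel by circuits, solves
the system by Cramer's rule, and compares the valuations of many minors. This
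takes an appendix of eleven statements and five computer algebra verifications.
We avoid these comparisons in two ways. When the residue of $b$ is a root of
unity, a row operation taken from the trapezoidal rule (Lemma~\ref{lem:rows})
turns the reduced system into a Vandermonde system, from which both inclusions
are read off. For the other lifts of type $II$, we do not prescribe $b$ at all.
We absorb the small terms into one column and let $b$ be a root of the
resulting determinant. Its multiplicity is irrelevant, and this is what removes
the need for a computer. The second step is an elementary instance of the
principle that proper intersections lift (see~\cite{OP}, which we do not use).

Some ingredients come from~\cite{DHT}, although we prove all that we need. Our
choices of $b$ in Theorems~\ref{teo:I} and~\ref{teo:III} are essentially those
of \cite[Section~5]{DHT}. The idea of detecting the exceptional configurations
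by counting the roots of a minor is from \cite[Appendix~B]{DHT}. We turn that
count into an exact formula, which then serves for both inclusions. From
tropical geometry we use only the Fundamental Theorem and the purity of
dimension, recalled in Section~\ref{sec:basic}.

Section~\ref{sec:reduction} collects three standard facts of algebra.
Section~\ref{sec:cones} introduces the row operation and the cones. The two
inclusions are proved in Sections~\ref{sec:necessary} and~\ref{sec:sufficient},
and Appendix~\ref{app:minors} contains the root count.

\section{Results on reduction and linear systems}\label{sec:reduction}

We work over the field $\K=K((t^{\R}))$ of Hahn series, which is algebraically
closed and complete, with value group $\R$ and residue field $K$. We write $R$
for its valuation ring, $\m$ for the maximal ideal, and a bar for reduction
modulo $\m$. The exponential series is a group isomorphism $\m\to1+\m$. Thus
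every unit of $R$ has the form $\beta e^{\eps}$ with $\beta\in K^*$ and
$\eps\in\m$.

\begin{lemma}\label{lem:roots}
Let $g\in R[x]$ with $\bar g\ne0$. Counted with multiplicity, the roots of
$\bar g$ are the reductions of those roots of $g$ that lie in $R$.
\end{lemma}

\begin{proof}
Write $g=\lambda\prod_{a\in R}(x-a)\prod_{a\notin R}(1-x/a)$, where $a$ runs
over the roots of $g$. All factors after $\lambda$ lie in $R[x]$ and have
nonzero reduction, so $\lambda$ is a unit. Now reduce.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $N$ be a matrix over $R$ such that the rows of $\bar N$ are linearly
independent. Then every $\gamma\in\ker\bar N$ is the reduction of a vector
$z\in\ker N$ with entries in $R$.
\end{lemma}

\begin{proof}
Choose columns of $N$ that form a square matrix invertible over $R$. Put
$z_i=\gamma_i$ for the other columns, and solve $Nz=0$ for the remaining
coordinates. The reduced system determines these coordinates uniquely too, so
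$\bar z=\gamma$.
\end{proof}

\begin{lemma}\label{lem:vdm}
Let $\sigma\subset\Z$ have $k\ge2$ elements and let $\lambda\in K$. The system
\[
\sum_{i\in\sigma}i^{\ell}\gamma_i=0\quad(0\le\ell\le k-2),\qquad
\sum_{i\in\sigma}i^{k-1}\gamma_i=\lambda
\]
has a unique solution. It is zero if $\lambda=0$, and it has no zero coordinate
if $\lambda\ne0$. In particular, $1$ is a root of multiplicity less than $k$ of
any polynomial with $k$ nonzero terms.
\end{lemma}

\begin{proof}
The matrix is a Vandermonde matrix, and
$\gamma_i=\lambda/\prod_{j\in\sigma\setminus\{i\}}(i-j)$. For the last claim,
apply $(x\,d/dx)^\ell$ at $x=1$ for $0\le\ell<k$.
\end{proof}

\section{The equations and the cones}\label{sec:cones}

\subsection{Notation and basic facts}\label{sec:basic}

Put $\cA=\{0,\dots,n\}$. We identify $f=\sum_{i\in\cA}c_ix^i$ with its vector
of coefficients $c$, and write $\val(f)=(\val c_i)_{i\in\cA}$. Let
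$X\subset(\K^*)^{n+1}$ be the set of polynomials with nonzero coefficients that
are divisible by $(x-a)^2(x-b)^2$ for some $a,b\in\K^*$, possibly equal. The
map sending $(a,b,a_3,\dots,a_{n-2})$ to the monic polynomial
$(x-a)^2(x-b)^2\prod(x-a_i)$ is finite, so its image is closed and irreducible
of dimension $n-2$. Hence $X$ is the intersection of $Sev_n^2(\K)$ with the
torus, and it is irreducible of dimension $n-1$.

We use the following general facts
\cite[Theorems~3.2.3, 3.2.4 and~3.3.5]{MS}. The tropicalization of a subvariety
of a torus does not change under extension of the valued field. Over an
algebraically closed, nontrivially valued field, it is the closure of the set
of valuations of the points of the variety. If the variety is irreducible, it
is the support of a finite polyhedral complex of pure dimension equal to that
of the variety. Therefore
\begin{equation}\label{eq:trop}
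\T(Sev_n^2)\text{ is the closure of }\val(X),\text{ and has pure dimension }n-1.
\end{equation}

Let $\M(x)$ be the matrix with columns
\[
C_i(x)=(1,\ i,\ x^i,\ ix^i)^T,\qquad i\in\cA.
\]
Then $1$ and $b\ne0$ are multiple roots of $f$ if and only if $\M(b)c=0$. For
$\sigma\subset\cA$, let $\M_\sigma$ be the submatrix with columns in $\sigma$,
and put $D_\sigma=\det\M_\sigma$ if $|\sigma|=4$. Adding an integer $s$ to all
exponents does not affect the nonzero roots of $f$, and it multiplies
$D_\sigma$ by $x^{2s}$. We may therefore \emph{translate the exponents}, so
that a chosen one becomes $0$.

\begin{lemma}\label{lem:three}
Let $|\sigma|=3$ and $\beta\in K^*$. If $\M_\sigma(\beta)$ has a nonzero kernel
vector $\gamma$, then the three powers $\beta^i$, $i\in\sigma$, are equal.
\end{lemma}

\begin{proof}
Both $(\gamma_i)$ and $(\beta^i\gamma_i)$ solve $\sum y_i=\sum iy_i=0$. By
Lemma~\ref{lem:vdm}, they are proportional and have no zero coordinate.
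\end{proof}

The next lemma is our main tool. Up to a factor, $Q_i$ is the error of the
trapezoidal rule for the integral of $e^{iu}$ over $0\le u\le\eps$ when
$\beta^i=1$.

\begin{lemma}\label{lem:rows}
Let $b=\beta e^\eps$ with $\beta\in K^*$ and $\eps\in\m$, and put
\[
P_i=i(b^i-1),\qquad Q_i=6\eps i(b^i+1)-12(b^i-1).
\]
The matrix with columns $(1,i,P_i,Q_i)^T$ equals $G\,\M(b)$, for a matrix $G$
of determinant $12$. Moreover:
\begin{itemize}
\item[i)] If $\beta^i=1$, then $P_i\in\eps(i^2+\m)$ and
$Q_i\in\eps^3(i^3+\m)$.
\item[ii)] For every $i$, we have $P_i,Q_i\in R$, with
$\bar P_i=i(\beta^i-1)$ and $\bar Q_i=-12(\beta^i-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The rows of $G$ are $(1,0,0,0)$, $(0,1,0,0)$, $(0,-1,0,1)$ and
$(12,6\eps,-12,6\eps)$. Item ii) is clear. In item i) we have $b^i=e^y$ with
$y=i\eps$. Now use $e^y-1=y+\cdots$ and
$6y(e^y+1)-12(e^y-1)=y^3+\frac12y^4+\cdots$.
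\end{proof}

\subsection{Cones of types $I$, $II$ and $III$}

For $w\in\R^{n+1}$, consider the lower edges of the convex hull of the points
$(i,w_i)$. The set of all $i$ for which $(i,w_i)$ lies on a given lower edge is
a \emph{cell}, and the cells form the subdivision $\Pi_w$. The elements of a
cell other than its two endpoints are its \emph{marked points}. A cell is
\emph{marked} if it has a marked point. The following definitions are those
of~\cite{DHT}.

\begin{definition}\label{def:I-II}
The \emph{exceptional configurations} are
\[
\{0,1,2,3\},\quad\{0,1,2,4\},\quad\{0,2,3,4\},\quad\{0,2,3,6\},\quad\{0,3,4,6\}.
\]
The closure of $\{w:\Pi_w=\Pi\}$ is a cone of \emph{type $I$} if $\Pi$ has
exactly two marked cells, both with three elements. It is a cone of
\emph{type $II$} if $\Pi$ has exactly one marked cell, and this cell has four
elements and is not a translate of an exceptional configuration.
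\end{definition}

\begin{definition}\label{def:III}
Suppose that the only marked cell of $\Pi$ is $\sigma=\{i_1,i_2,i_3\}$, and
that $i_1\equiv i_2\equiv i_3\pmod d$ for some $d>1$. Let $j_1\ne j_2$ be
elements of $\cA$ not congruent to $i_1$ modulo $d$. When $\Pi_w=\Pi$, let
$h_j$ be the height of $(j,w_j)$ above the line through the edge of $\sigma$.
The closure of the set of $w$ such that $\Pi_w=\Pi$ and
\[
h_{j_1}=h_{j_2}=\min\{h_j: j\not\equiv i_1\bmod d\}
\]
is a cone of \emph{type $III$}, with a \emph{hidden tie} at $\{j_1,j_2\}$.
\end{definition}

\begin{example}[\cite{DHT}]
For $n=5$, the vectors $(2,1,0,0,0,1)$, $(2,0,0,1,0,0)$ and $(2,0,1,0,1,0)$ lie
in cones of types $I$, $II$ and $III$ respectively. In the last one,
$\sigma=\{1,3,5\}$, $d=2$, and the tie is at $\{2,4\}$.
\end{example}

Replacing $f(x)$ by $\lambda f(ax)$, with $\lambda,a\in\K^*$, preserves $X$ and
adds an arbitrary affine function of $i$ to $w=\val(f)$. This changes neither
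$\Pi_w$ nor the heights $h_j$. So we may assume that $w$ is \emph{normalized}
at any one cell $\sigma$, which means that $w_i=0$ for $i\in\sigma$ and $w_i>0$
otherwise. In that case $h_j=w_j$.

Finally, let $|\sigma|=4$. We say that $\sigma$ is \emph{primitive} if the
differences of its elements have greatest common divisor $1$. All exceptional
configurations are primitive. We say that $\beta\in K^*$ is \emph{special} for
$\sigma$ if at least three of the powers $\beta^i$, $i\in\sigma$, coincide. The
following is proved in Appendix~\ref{app:minors}.

\begin{proposition}\label{prop:exc}
Let $\sigma$ be a primitive set of four exponents. Then $D_\sigma\ne0$, and
$D_\sigma$ has a nonspecial root in $K^*$ if and only if $\sigma$ is not a
translate of an exceptional configuration.
\end{proposition}

\section{Necessary conditions}\label{sec:necessary}

\begin{theorem}\label{teo:necessary}
Every point of $\T(Sev_n^2)$ lies in a cone of type $I$, $II$ or $III$.
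\end{theorem}

\begin{proof}
The coordinate of $w$ at a marked point is determined linearly by the
coordinates at the endpoints of its cell. So the vectors with three or more
marked points lie in a finite union $Z$ of subspaces of dimension $n-2$. By
\eqref{eq:trop}, the set $\val(X)\setminus Z$ is dense in $\T(Sev_n^2)$. As the
union of the cones is closed, it suffices to treat $w=\val(f)$ with at most two
marked points, where $f\in X$ is divisible by $(x-a)^2(x-b)^2$. If there are
two marked cells, then $w$ is in a cone of type $I$. Assume that there is at
most one.

Rescale so that $a=1$ and $\min_i w_i=0$. By Lemma~\ref{lem:roots}, $1$ is a
multiple root of $\bar f$, so $\bar f$ has at least three terms. Its support
$\sigma$ is thus a marked cell of slope $0$, at which $w$ is normalized, and
$|\sigma|\in\{3,4\}$. The same argument for $f(bx)$ gives a marked cell of
slope $-\val(b)$. Hence $\val(b)=0$, and we write $b=\beta e^\eps$. By
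Lemma~\ref{lem:roots} again, $(x-1)^2(x-\beta)^2$ divides
$\bar f=\sum_{i\in\sigma}\gamma_ix^i$. Therefore $\M_\sigma(\beta)\gamma=0$,
and $\beta\ne1$ by Lemma~\ref{lem:vdm}.

\emph{Suppose that $|\sigma|=4$.} If $\sigma$ were a translate of an
exceptional configuration, the root $\beta$ of $D_\sigma$ would be special by
Proposition~\ref{prop:exc}. So three of the powers $\beta^i$ would share a
value $\mu$. Since $\sum_{i\in\sigma}(\beta^i-\mu)\gamma_i=0$ and no $\gamma_i$
vanishes, the fourth power would equal $\mu$ too. As $\sigma$ is primitive,
this would give $\beta=1$. Hence $w$ is in a cone of type $II$.

\emph{Suppose that $|\sigma|=3$.} Translate the exponents so that $0\in\sigma$.
By Lemma~\ref{lem:three}, $\beta$ is a root of unity whose order $d>1$ divides
all elements of $\sigma$. Put $m=\min\{w_j:d\nmid j\}$, so that $0<m<\infty$.
By Lemma~\ref{lem:rows},
\[
\sum_i P_ic_i=0\qquad\text{and}\qquad\sum_i Q_ic_i=0.
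\]
In the first sum, the terms with $d\mid i$ add up to an element of
$\eps\bigl(\sum_{i\in\sigma}i^2\gamma_i+\m\bigr)$, and
$\sum_{i\in\sigma}i^2\gamma_i\ne0$ by Lemma~\ref{lem:vdm}. The other terms have
valuation at least $m$. Hence $\val(\eps)\ge m$ (this includes the case
$\eps=0$). In the second sum, the terms with $d\mid i$ therefore have valuation
at least $3m>m$, while a term with $d\nmid j$ has valuation exactly $w_j$. For
the sum to vanish, the minimum $m$ must be attained at two indices $j$ with
$d\nmid j$. So $w$ is in a cone of type $III$.
\end{proof}

\begin{remark}
One could also require in Definition~\ref{def:III} that the minimum be attained
only at $j_1$ and $j_2$. The proof above still applies: a marked point together
with a triple tie imposes three independent linear conditions, so these vectors
can be added to $Z$.
\end{remark}

\section{Sufficient conditions}\label{sec:sufficient}

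Since $\T(Sev_n^2)$ is closed, it is enough to consider the vectors $w$ that
satisfy the conditions of Definitions~\ref{def:I-II} and~\ref{def:III} before
closures are taken. For each of them we find $b\ne0,1$ and units $z_i\in R$
such that the coefficients $c_i=t^{w_i}z_i$ satisfy $\M(b)c=0$. This shows that
$w\in\val(X)$.

\subsection{Type $I$}

\begin{theorem}\label{teo:I}
Every cone of type $I$ is contained in $\T(Sev_n^2)$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the marked cells, with $w$ normalized at
$\sigma$. Choose $v\ne0$ and $\mu$ so that $w'_i=w_i+iv-\mu$ is normalized at
$\sigma'$, and put $b=t^v$. The system $\M(b)c=0$ is equivalent to $Nz=0$,
where $N$ has columns $(t^{w_i},it^{w_i},t^{w'_i},it^{w'_i})^T$. Its reduction
is
\[
\sum_{i\in\sigma}\gamma_i=\sum_{i\in\sigma}i\gamma_i=0,\qquad
\sum_{i\in\sigma'}\gamma_i=\sum_{i\in\sigma'}i\gamma_i=0.
\]
Each cell has two elements outside the other, so these four equations are
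independent. By Lemma~\ref{lem:vdm}, each pair of equations has a solution
without zero coordinates. The cells share at most one index, so we can scale
the two solutions to agree there. Put $\gamma_i=1$ outside $\sigma\cup\sigma'$.
By Lemma~\ref{lem:lift}, $\gamma$ lifts to a solution $z$, whose entries are
units.
\end{proof}

\subsection{Type $II$ with a primitive cell}

\begin{theorem}\label{teo:II}
Every cone of type $II$ whose marked cell is primitive is contained in
$\T(Sev_n^2)$.
\end{theorem}

\begin{proof}
Normalize $w$ at the marked cell $\sigma$ and fix $i_1\in\sigma$. By
Proposition~\ref{prop:exc}, $D_\sigma$ has a nonspecial root $\beta\in K^*$;
note that $\beta\ne1$. Let $N(x)$ be the square matrix obtained from
$\M_\sigma(x)$ by replacing the column $C_{i_1}(x)$ with
\[
C_{i_1}(x)+\sum_{j\notin\sigma}t^{w_j}C_j(x).
\]
Then $\det N(x)\in R[x]$ reduces to $D_\sigma\ne0$. By Lemma~\ref{lem:roots},
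it has a root $b\in R$ with $\bar b=\beta$. Take a nonzero vector
$(z_i)_{i\in\sigma}$ in $\ker N(b)$, scaled so that $\min_i\val(z_i)=0$. Its
reduction is a nonzero vector in $\ker\M_\sigma(\beta)$. This reduction has no
zero coordinate, since otherwise $\beta$ would be special by
Lemma~\ref{lem:three}. So the four $z_i$ are units. Setting $z_j=z_{i_1}$ for
$j\notin\sigma$, we get $\M(b)c=0$.
\end{proof}

\subsection{Type $III$ and the remaining cones of type $II$}

\begin{theorem}\label{teo:III}
Every cone of type $III$, and every cone of type $II$ whose marked cell is not
primitive, is contained in $\T(Sev_n^2)$.
\end{theorem}

\begin{proof}
Normalize $w$ at the marked cell $\sigma$, and translate the exponents so that
$0\in\sigma$. Let $d>1$ divide all elements of $\sigma$; in type $III$, take
the $d$ of Definition~\ref{def:III}. Put $m=\min\{w_j:d\nmid j\}>0$, and let
$\tau$ be the set of $j$ with $d\nmid j$ and $w_j=m$. Then $\tau$ is nonempty,
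and $|\tau|\ge2$ in type $III$. Let $\beta$ be a primitive $d$-th root of unity
and take $b=\beta e^\eps$, where
\[
\eps=t^{m/3}\ \text{ in type }II,\qquad \eps=t^{m}\ \text{ in type }III.
\]
By Lemma~\ref{lem:rows}, the system $\M(b)c=0$ is equivalent to $Nz=0$, where
$N$ has columns
\[
t^{w_i}\,\bigl(1,\ i,\ P_i/\eps,\ Q_i/t^m\bigr)^T.
\]
The same lemma shows that $N$ has entries in $R$, that the columns of $\bar N$
outside $\sigma\cup\tau$ vanish, and that the other columns of $\bar N$ are as
follows.
\[
\begin{array}{c|c|c}
 & i\in\sigma & j\in\tau\\[2pt] \hline
\text{type }II\rule{0pt}{12pt} & (1,i,i^2,i^3)^T & (\beta^j-1)\,(0,0,0,-12)^T\\[2pt]
\text{type }III & (1,i,i^2,0)^T & (\beta^j-1)\,(0,0,j,-12)^T
\end{array}
\]
In both cases, three columns from $\sigma$ and one from $\tau$ are independent.
By Lemma~\ref{lem:lift}, it only remains to find $\gamma\in\ker\bar N$ without
zero coordinates.

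Put $\gamma_i=1$ outside $\sigma\cup\tau$, and write
$\delta_j=(\beta^j-1)\gamma_j$ for $j\in\tau$. In type $II$, choose nonzero
$\delta_j$ with $\lambda:=12\sum\delta_j\ne0$. In type $III$, choose nonzero
$\delta_j$ with $\sum\delta_j=0$ and $\lambda:=-\sum j\delta_j\ne0$. This is
possible because $|\tau|\ge2$, so that none of the linear forms $\delta_j$ and
$\sum j\delta_j$ vanishes on the whole hyperplane $\sum\delta_j=0$. In both
types, the equations left for $(\gamma_i)_{i\in\sigma}$ are exactly those of
Lemma~\ref{lem:vdm}, with $\lambda\ne0$. Their solution has no zero coordinate.
\end{proof}

\appendix

\section{The roots of the minors $D_\sigma$}\label{app:minors}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Let $\sigma=\{i_1<i_2<i_3<i_4\}$ have consecutive gaps $p,q,r$, so that
$\gcd(p,q,r)=1$. Laplace expansion along the last two rows writes $D_\sigma$ as
a sum of terms $\pm(j-i)(l-k)x^{k+l}$, one for each pair
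$\{k,l\}\subset\sigma$, where $\{i,j\}$ is the complementary pair. The extreme
exponents $i_1+i_2$ and $i_3+i_4$ occur once each. So $D_\sigma\ne0$, and it
has $p+2q+r$ roots in $K^*$, counted with multiplicity.

Next we find the multiplicity of a special value $\beta$. Translate the
exponents so that $\beta^i=1$ for three elements of $\sigma$, and apply
Lemma~\ref{lem:rows} with $\eps=t$. The multiplicity equals
\[
\val D_\sigma(\beta e^t)=\val\det\,(1,i,P_i,Q_i)_{i\in\sigma}.
\]
If $\beta=1$, dividing the last two rows by $t$ and $t^3$ gives a matrix that
reduces to a Vandermonde matrix. So the multiplicity is $4$. If $\beta\ne1$,
the fourth element $k$ of $\sigma$ has $\beta^k\ne1$, because $\sigma$ is
primitive. Expand along the last row. The entry $Q_k$ is a unit, and its
cofactor has valuation $1$, since after division by $t$ it reduces to a
$3\times3$ Vandermonde determinant, up to sign. The other three terms have
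valuation at least $3$. So the multiplicity is $1$.

The special values are the $g$-th roots of unity, where $g$ is one of
\[
\gcd(p,q),\qquad\gcd(q,r),\qquad\gcd(p,q+r),\qquad\gcd(p+q,r),
\]
according to the triple of powers that coincide. If two different triples
coincide, then all four powers are equal and $\beta=1$. So the special values
account for $4+\sum(g-1)=\sum g$ roots, and the number of nonspecial roots in
$K^*$, counted with multiplicity, is
\[
\bigl(q-\gcd(p,q)\bigr)+\bigl(q-\gcd(q,r)\bigr)
+\bigl(p-\gcd(p,q+r)\bigr)+\bigl(r-\gcd(p+q,r)\bigr).
\]
The four summands are nonnegative. They all vanish if and only if $q\mid p$,
$q\mid r$, $p\mid q+r$ and $r\mid p+q$. As $\gcd(p,q,r)=1$, this means
\[
q=1,\qquad p\mid r+1,\qquad r\mid p+1.
\]
By symmetry, assume that $p\le r$. Then either $r=p$ and $p\mid1$, or $r=p+1$
and $p\mid2$. Restoring the symmetric cases, the solutions $(p,q,r)$ are
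\[
(1,1,1),\quad(1,1,2),\quad(2,1,1),\quad(2,1,3),\quad(3,1,2).
\]
These are precisely the gaps of the five exceptional configurations.
\end{proof}

\end{document}
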